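\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\nf}{{\mathfrak n}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
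\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}
\title[The trace formula for non-unitary twists]
{An elementary proof of the Selberg trace formula for non-unitary twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Gamma\bs G/K$ be a closed locally symmetric manifold. We give a short
proof of M\"uller's trace formula for the Laplacian twisted by an arbitrary
finite-dimensional representation of $\Gamma$. The proof needs no functional
calculus or wave equation for the twisted operator, no completeness theorem
for its root vectors, and not Lidskii's theorem. The difference of the two
sides of the formula is a continuous linear form on the algebra of test
functions. An inequality for triangular matrices shows that it vanishes on
squares, and so it is zero.
\end{abstract}

\maketitle

\section{Introduction}

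Let $S=G/K$ be a symmetric space of non-compact type, where $G$ is a connected
semisimple Lie group with finite center and $K$ is a maximal compact subgroup.
We give $S$ the metric defined by a positive multiple of the Killing form. Let
$\Gamma$ be a torsion free cocompact lattice in $G$, put $X=\Gamma\bs S$, and
let $\chi\colon\Gamma\to\GL(V_\chi)$ be a finite-dimensional complex
representation. Sections of the flat bundle $E_\chi\to X$ are functions
$f\colon S\to V_\chi$ with $f(\gamma x)=\chi(\gamma)f(x)$. The Laplacian
$\widetilde\Delta\ge0$ of $S$ acts on them componentwise, and this defines the
flat Laplacian $\Delta^\#_\chi$. If $\chi$ is unitary, this operator is
self-adjoint and its spectrum obeys Selberg's trace formula \cite{Se}. In
general the spectrum is a discrete subset of $\C$, and Jordan blocks may occur.
We write $m(\lambda)$ for the algebraic multiplicity of an eigenvalue
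$\lambda$. M\"uller \cite{Mu} proved that with these multiplicities the trace
formula holds for every $\chi$.

To state his theorem we fix some notation. Let $\cP$ be the space of even
functions $\varphi\in\cS(\R)$ for which
\[
\widehat\varphi(t)=\frac1{2\pi}\int_\R\varphi(r)e^{-irt}\,dr
\]
has compact support. (This is the normalization that results from
\cite[\S6]{Mu}.) It is an algebra under pointwise multiplication. Since
$\varphi(r)=\int_\R\widehat\varphi(t)\cos(rt)\,dt$, the number
$\varphi(\lambda^{1/2})$ is well defined for all $\lambda\in\C$.

Suppose that $G$ has split rank one. Let $G=KAN$ be an Iwasawa decomposition,
$\af$ and $\nf$ the Lie algebras of $A$ and $N$, and $M$ the centralizer of $A$
in $K$. Let $H\in\af$ be the unit vector for which $\ad(H)|_\nf$ has positive
eigenvalues. Put $a_t=\exp(tH)$ and $|\rho|=\frac12\tr\ad(H)|_\nf$. Each
$\gamma\in\Gamma\setminus\{e\}$ is conjugate in $G$ to an element
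$m_\gamma a_{l(\gamma)}$, where $m_\gamma\in M$ and $l(\gamma)>0$ is the length
of the associated closed geodesic. Its centralizer $\Gamma_\gamma$ in $\Gamma$
is infinite cyclic, and $\gamma_0$ denotes the generator of which $\gamma$ is a
positive power (see \cite[\S6]{Wa}, \cite[Proposition 5.16]{DKV}). Put
\[
D(\gamma)=e^{-|\rho|l(\gamma)}
\bigl|\det\bigl(\Ad(m_\gamma a_{l(\gamma)})|_\nf-\Id\bigr)\bigr|.
\]
Finally, let $\beta(r)\,dr$ be the spherical Plancherel measure of $S$; see
\eqref{planch}.

\begin{theo}[{\cite[Theorem 1.1]{Mu}}]\label{main}
Let $G$ have split rank one. For every finite-dimensional representation $\chi$
of $\Gamma$ and every $\varphi\in\cP$ we have
\begin{equation}\label{mainformula}
\begin{split}
\sum_{\lambda\in\spec(\Delta^\#_\chi)}m(\lambda)\,
\varphi\bigl((\lambda-|\rho|^2)^{1/2}\bigr)
={}&\dim(V_\chi)\frac{\vol(X)}2\int_\R\varphi(r)\beta(r)\,dr\\
&+\sum_{\{\gamma\}_\Gamma\ne e}\tr\chi(\gamma)\,
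\frac{l(\gamma_0)}{D(\gamma)}\,\widehat\varphi(l(\gamma)).
\end{split}
\end{equation}
The series on the left converges absolutely. The sum on the right, which runs
over the non-trivial conjugacy classes of $\Gamma$, has finitely many non-zero
terms.
\end{theo}

The same argument gives the more general formulas of
\cite[Propositions 4.1 and 5.1]{Mu}, for Bochner--Laplace operators on any
closed manifold and for locally homogeneous bundles in any rank. These are
Theorem \ref{general} and Proposition \ref{anyrank} below.

The difficulty lies on the spectral side, because there is no orthonormal basis
of eigensections. M\"uller constructs a pseudo-differential square root of
$\Delta^\#_\chi$ and defines functions of it by contour integrals. He computes
their traces by means of Lidskii's theorem and the Keldysh--Markus theorem on
completeness of root vectors \cite[Theorem 4.3]{Mk}, and their kernels by
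solving the non-self-adjoint wave equation. The formula was extended to
orbifolds by Fedosova \cite{Fe} and Shen \cite{Sh}. Representation-theoretic
versions are due to Deitmar and Monheim \cite{DM} and to Deitmar \cite{De1}.
Both rest on the Keldysh--Markus theorem.

Our method is as follows. We take the kernel which produces the geometric side
as the definition of an operator $T_\varphi$. This operator is triangular on
the span of the root vectors of $\Delta^\#_\chi$, and its diagonal entries there
add up to the spectral side. So the two sides differ by $\Tr Q_\varphi$, where
$Q_\varphi$ is the compression of $T_\varphi$ to the orthogonal complement. We
do not need to know that this complement is zero. By the Fredholm alternative
$Q_\varphi$ has spectral radius zero, and an estimate for triangular matrices
then gives $\Tr Q_\varphi^2=0$. Since $Q_\varphi^2=Q_{\varphi^2}$ and the
squares span a dense subspace of $\cP$, it follows that $\Tr Q_\varphi=0$. The
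tools are the spectral theorem, elliptic regularity, and the first properties
of compact and trace class operators.

Most of the ingredients are known. The kernel is the one in \cite{Mu}, and its
construction by finite propagation speed follows \cite{CGT} and \cite{BO}. Its
action on eigenfunctions goes back to Selberg \cite{Se}. Deitmar
\cite[\S1]{De2} compares the root spaces of the Casimir operator with those of
compact Paley--Wiener functions of it, as we do. Splitting off the root vectors
is the usual first step in proofs of Lidskii's theorem
\cite[Chapt.~III, \S8]{GK}. The calculation of the geometric side is classical
\cite{Se}, \cite{Ga}, \cite{Wa}. What we add is the observation that the
multiplicativity of $\varphi\mapsto T_\varphi$ makes both completeness and the
hard step of Lidskii's theorem unnecessary.

Section \ref{calculus} contains the facts we need about the untwisted,
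self-adjoint Laplacian on the universal covering. The main argument is in
section \ref{twisted}. In section \ref{locsym} we pass to locally symmetric
spaces, and in section \ref{rank1} we deduce Theorem \ref{main}.

\section{Functional calculus on the universal covering}\label{calculus}

In this section and the next, $X$ is any closed connected Riemannian manifold,
$\widetilde X$ is its universal covering and $\Gamma$ is the group of deck
transformations. Let $E\to X$ be a Hermitian vector bundle with a metric
connection $\nabla$, and let $\widetilde E$ be its lift to $\widetilde X$. Fix
$c\ge0$ and consider the operator
\[
L=\nabla^*\nabla-c
\]
on sections of $\widetilde E$. For Theorem \ref{main} only the trivial line
bundle and $c=|\rho|^2$ are needed.

The Friedrichs extension of $L$ is self-adjoint with spectrum in $[-c,\infty)$.
For $\varphi\in\cP$ the spectral theorem defines the bounded operator
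\begin{equation}\label{Aphi}
A_\varphi=\varphi(L^{1/2})=\int_\R\widehat\varphi(t)\cos(tL^{1/2})\,dt .
\end{equation}
Let $\cP_R$ be the space of $\varphi\in\cP$ with
$\supp\widehat\varphi\subset[-R,R]$, and put
\[
p_j(\varphi)=\sup_{s\ge-c}\,(s+c+1)^j\,|\varphi(s^{1/2})|<\infty .
\]
The following lemma is standard (cf.\ \cite{CGT}) and does not involve $\chi$.
We include the proof for completeness.

\begin{lem}\label{cover}
Let $\varphi\in\cP_R$.
\begin{enumerate}
\item[(i)] $A_\varphi$ has a smooth kernel $k_\varphi$. On a given compact set,
each derivative of $k_\varphi$ is bounded by $Cp_j(\varphi)$, with $C$ and $j$
independent of $\varphi$.
\item[(ii)] $k_\varphi(x,y)=0$ if $d(x,y)>R$. Thus $A_\varphi$ acts on
$C^\infty(\widetilde X,\widetilde E)$. On this space it commutes with $L$ and
$\Gamma$, and $A_\varphi A_\psi=A_{\varphi\psi}$ for all $\psi\in\cP$.
\item[(iii)] If $f\in C^\infty(\widetilde X,\widetilde E)$ and $Lf=\lambda f$
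with $\lambda\in\C$, then $A_\varphi f=\varphi(\lambda^{1/2})f$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The operator $(L+c+1)^jA_\varphi(L+c+1)^j$ has norm at most
$p_{2j}(\varphi)$. Let $\eta\in C_c^\infty(\widetilde X)$. By local elliptic
estimates and duality, $\eta A_\varphi\eta$ maps $H^{-2j}$ to $H^{2j}$ with norm
$O(p_{2j}(\varphi))$, for every $j$. Now apply the Sobolev embedding theorem.

(ii) Let $u\in C_c^\infty(\widetilde X,\widetilde E)$ and
$u_t=\cos(tL^{1/2})u$, so that $\ddot u_t=-Lu_t$. Let $\delta$ be the distance
to $\supp u$. For $\alpha,r>0$ put $w=e^{\alpha\min(\delta,r)}$ and
$I(t)=\int w\,(|\dot u_t|^2+|\nabla u_t|^2+|u_t|^2)$. As $w$ is bounded and
Lipschitz, we may integrate by parts. Since $|dw|\le\alpha w$, we get
\[
|I'(t)|=2\,\Bigl|\Re\int\bigl((c+1)w\langle u_t,\dot u_t\rangle
-\langle\nabla u_t,dw\otimes\dot u_t\rangle\bigr)\Bigr|\le(c+1+\alpha)I(t).
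\]
Hence $\int_{\delta\ge r}|u_t|^2\le e^{(c+1+\alpha)|t|-\alpha r}I(0)$, where
$I(0)$ does not depend on $\alpha$. Taking $r>|t|$ and $\alpha\to\infty$, we
see that $u_t$ is supported in the compact set $\{\delta\le|t|\}$. By
\eqref{Aphi} this proves the first claim. The identities hold on $C_c^\infty$
by the spectral theorem. They extend to $C^\infty$ because $A_\varphi f(x)$
depends only on the values of $f$ within distance $R$ of $x$.

(iii) With $u_t$ as above put $g(t)=\int\langle f,u_t\rangle$. By the support
property of $u_t$ we may differentiate and integrate by parts. This gives
$g''=-\lambda g$ and $g'(0)=0$, so $g(t)=\cos(t\lambda^{1/2})g(0)$. Therefore,
for every $u$,
\[
\int\langle A_\varphi f,u\rangle=\int\langle f,A_\varphi^*u\rangle
=\int_\R\widehat\varphi(t)g(t)\,dt
=\varphi(\lambda^{1/2})\int\langle f,u\rangle.\qedhere
\]
\end{proof}

\section{The twisted Bochner--Laplace operator}\label{twisted}

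Let $\chi\colon\Gamma\to\GL(V_\chi)$ be a finite-dimensional representation
with flat bundle $E_\chi$, and let
$R_\gamma\colon\widetilde E_x\to\widetilde E_{\gamma x}$ be the action of
$\gamma\in\Gamma$. The smooth sections of $E\otimes E_\chi$ are those
$f\in C^\infty(\widetilde X,\widetilde E)\otimes V_\chi$ which satisfy
\begin{equation}\label{equiv}
f(\gamma x)=(R_\gamma\otimes\chi(\gamma))f(x),\quad\gamma\in\Gamma .
\end{equation}
Let $P$ and $T_\varphi$ be the restrictions of $L\otimes\Id$ and
$A_\varphi\otimes\Id$ to this space. Thus $P+c$ is the connection Laplacian
$\Delta^\#_{E,\chi}$ of the product connection on $E\otimes E_\chi$. Lemma
\ref{cover} gives
\begin{equation}\label{rules}
T_\varphi T_\psi=T_{\varphi\psi},\qquad T_\varphi P=PT_\varphi,\qquad
T_\varphi=\varphi(\lambda^{1/2})\ \text{ on }\ker(P-\lambda).
\end{equation}

Choose any Hermitian metric on $E_\chi$ and put $\cH=L^2(X,E\otimes E_\chi)$.
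Let $\Delta_0\ge0$ be the Bochner--Laplace operator of a metric connection on
$E\otimes E_\chi$. Then $P-\Delta_0$ has order at most one, so
$\|(P-\Delta_0)(\Delta_0+s)^{-1}\|=O(s^{-1/2})$ as $s\to\infty$. By the Neumann
series, $P$ with domain $H^2$ has compact resolvent. Its spectrum is therefore
a discrete set of eigenvalues, and each root space
$\cH_\lambda=\bigcup_k\ker(P-\lambda)^k$ has finite dimension $m(\lambda)$.
Root vectors are smooth by elliptic regularity.

We shall use the following basic facts about operators in a Hilbert space
\cite[Chapt.~I--III]{GK}. Here $\|\cdot\|_1$ is the trace norm.
\begin{enumerate}
\item[(a)] If $T$ is compact and $\mu\ne0$, then for some $k\ge1$ the space is
the direct sum of the kernel and the range of $(T-\mu)^k$, and this kernel is
finite-dimensional. In particular, $T-\mu$ is invertible if it is surjective.
\item[(b)] If $T$ is of trace class, then
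$\sum_i|\langle Te_i,e_i\rangle|\le\|T\|_1$ for every orthonormal system
$(e_i)$, and $\Tr T=\sum_i\langle Te_i,e_i\rangle$ for every orthonormal basis.
Operators of finite rank are dense in the trace class.
\end{enumerate}

We begin with the geometric side. Let $F\subset\widetilde X$ be a relatively
compact fundamental domain for $\Gamma$.

\begin{lem}\label{geom}
$T_\varphi$ extends to a trace class operator in $\cH$ whose range consists of
smooth sections, and
\begin{equation}\label{geomtrace}
\Tr T_\varphi=\sum_{\gamma\in\Gamma}\tr\chi(\gamma)
\int_F\tr\bigl(k_\varphi(x,\gamma x)R_\gamma\bigr)\,dx .
\end{equation}
The sum is finite. For each $R$ there are $C$ and $j$ such that
$\|T_\varphi\|_1\le Cp_j(\varphi)$ for all $\varphi\in\cP_R$.
\end{lem}

\begin{proof}
Let $\varphi\in\cP_R$. Decomposing $\widetilde X$ into the sets $\gamma F$ and
using \eqref{equiv}, we find that $T_\varphi$ has the kernel
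\[
K_\varphi(x,y)=\sum_{\gamma\in\Gamma}
\bigl(k_\varphi(x,\gamma y)R_\gamma\bigr)\otimes\chi(\gamma).
\]
For $x,y$ in a given compact set, only $\gamma$ in a finite set depending on
$R$ contribute. So $K_\varphi$ is a smooth kernel on $X\times X$, and each of
its $C^m$-norms is bounded by some $Cp_j(\varphi)$. By a partition of unity and
Fourier expansion in products of coordinate cubes, we can write
\[
K_\varphi(x,y)=\sum_\nu\langle\,\cdot\,,g_\nu(y)\rangle f_\nu(x),\qquad
\sum_\nu\|f_\nu\|_\infty\|g_\nu\|_\infty\le C'\|K_\varphi\|_{C^{2\dim X+1}},
\]
with smooth sections $f_\nu,g_\nu$. The $\nu$-th term defines an operator with
trace norm $\|f_\nu\|_{L^2}\|g_\nu\|_{L^2}$ and trace
$\int_X\langle f_\nu,g_\nu\rangle$. Summing over $\nu$ gives the bound for
$\|T_\varphi\|_1$ and $\Tr T_\varphi=\int_X\tr K_\varphi(x,x)\,dx$.
\end{proof}

The next inequality takes the place of Lidskii's theorem. It is a consequence
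of that theorem, but it can be proved directly.

\begin{lem}\label{square}
Let $Q$ be a trace class operator with spectral radius $r(Q)$. Then
\[
|\Tr (Q^2)|\le r(Q)\,\|Q\|_1 .
\]
\end{lem}

\begin{proof}
Fix $k\ge1$. If $Q$ has finite rank, it is the orthogonal sum of a zero
operator and a finite matrix, which is triangular in a suitable orthonormal
basis. The diagonal entries $\mu_i$ are eigenvalues, so
$|\mu_i|\le\|Q^k\|^{1/k}$. By (b),
\[
|\Tr (Q^2)|=\Bigl|\sum_i\mu_i^2\Bigr|\le\|Q^k\|^{1/k}\sum_i|\mu_i|
\le\|Q^k\|^{1/k}\,\|Q\|_1 .
\]
The first and last terms are continuous in the trace norm, so the inequality
between them holds for all $Q$ of trace class. Finally
$\|Q^k\|^{1/k}\to r(Q)$ as $k\to\infty$.
\end{proof}

\begin{theo}\label{general}
For every $\varphi\in\cP$ we have
\begin{equation}\label{pretrace}
\sum_{\lambda\in\spec(P)}m(\lambda)\varphi(\lambda^{1/2})
=\sum_{\gamma\in\Gamma}\tr\chi(\gamma)
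\int_F\tr\bigl(k_\varphi(x,\gamma x)R_\gamma\bigr)\,dx,
\end{equation}
and the series on the left converges absolutely.
\end{theo}

\begin{proof}
Let $\cV$ be the closed span of the root spaces $\cH_\lambda$, let $\Pi$ be the
orthogonal projection onto $\cV^\perp$, and put
$Q_\varphi=\Pi T_\varphi|_{\cV^\perp}$.

\emph{Step 1. The two sides differ by $\Tr Q_\varphi$.}
If $f\in\ker(P-\lambda)^k$, then $(P-\lambda)^{k-1}f\in\ker(P-\lambda)$. So by
\eqref{rules}, $T_\varphi-\varphi(\lambda^{1/2})$ maps $\ker(P-\lambda)^k$ into
$\ker(P-\lambda)^{k-1}$. Choose in each $\cH_\lambda$ a basis adapted to this
increasing chain of kernels, list these bases one after another, and apply the
Gram--Schmidt process. We obtain an orthonormal basis of $\cV$ in which
$T_\varphi$ is upper triangular, and each $\lambda$ contributes $m(\lambda)$
diagonal entries equal to $\varphi(\lambda^{1/2})$. By (b),
\begin{equation}\label{defect}
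\Tr T_\varphi=\sum_{\lambda\in\spec(P)}m(\lambda)\varphi(\lambda^{1/2})
+\Tr Q_\varphi ,
\end{equation}
and the series converges absolutely. Since $T_\varphi\cV\subset\cV$, we also
have $\Pi T_\varphi=Q_\varphi\Pi$, and hence
$Q_\varphi Q_\psi=Q_{\varphi\psi}$. By \eqref{geomtrace} and \eqref{defect} it
remains to show that $\Tr Q_\varphi=0$.

\emph{Step 2. $Q_\varphi$ has spectral radius zero.}
Let $\mu\ne0$. By (a) we have $\cH=W\oplus(T_\varphi-\mu)^k\cH$, where
$W=\ker(T_\varphi-\mu)^k$ is finite-dimensional. As $\mu\ne0$, we have
$W=T_\varphi W$, so $W$ consists of smooth sections. By \eqref{rules}, $P$ maps
$W$ into itself. Thus $W$ is spanned by root vectors of $P$, and $\Pi W=0$.
Applying $\Pi$ to the decomposition of $\cH$, we get
$\cV^\perp=(Q_\varphi-\mu)^k\cV^\perp$. So $Q_\varphi-\mu$ is surjective, and
by (a) it is invertible.

\emph{Step 3. $\Tr Q_\varphi=0$.}
By Step 2 and Lemma \ref{square}, $\Tr Q_{\varphi^2}=\Tr(Q_\varphi^2)=0$ for all
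$\varphi\in\cP$. Since $4\varphi\psi=(\varphi+\psi)^2-(\varphi-\psi)^2$, it
follows that $\Tr Q_{\varphi\psi}=0$ for all $\varphi,\psi\in\cP$. Now let
$\varphi\in\cP_R$. Fix $\psi\in\cP_1$ with $\psi(0)=1$, and put
$\psi_\eps(r)=\psi(\eps r)$ for $0<\eps\le1$. Then
$\varphi-\varphi\psi_\eps\in\cP_{R+1}$, and
$1-\psi_\eps(s^{1/2})=O(\eps^2|s|)$ uniformly for $s\ge-c$. Lemma \ref{geom}
gives
\[
|\Tr Q_\varphi|=|\Tr Q_{\varphi-\varphi\psi_\eps}|
\le\|T_{\varphi-\varphi\psi_\eps}\|_1
\le Cp_j(\varphi-\varphi\psi_\eps)\le C'\eps^2p_{j+1}(\varphi).
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\noindent
{\bf Remark.} For $c=0$ it is shown in \cite[\S4]{Mu} that $K_\varphi$ is also
the kernel of the operator $\varphi(P^{1/2})$ defined there by a contour
integral. We have made no use of this.

\section{Locally symmetric spaces}\label{locsym}

From here on the calculation is the same as for unitary $\chi$. We return to
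$X=\Gamma\bs S$, with $G$ of any rank. The Haar measure of $G$ is normalized so
that $K$ has volume one and $G/K$ gets its Riemannian measure. Let
$(\tau,V_\tau)$ be a finite-dimensional unitary representation of $K$. We take
$\widetilde E=G\times_KV_\tau$ with its canonical connection and write
$\Delta^\#_{\tau,\chi}$ for $\Delta^\#_{E,\chi}$. Now $A_\varphi$ commutes with
$G$. Hence there is $h_\varphi\in C_c^\infty(G,\End(V_\tau))$ such that
\[
k_\varphi(g_1K,g_2K)[g_2,v]=[g_1,h_\varphi(g_1^{-1}g_2)v],
\quad g_1,g_2\in G,\ v\in V_\tau .
\]

\begin{prop}\label{anyrank}
For every $\varphi\in\cP$ we have
\begin{equation}\label{classes}
\begin{split}
\sum_{\lambda\in\spec(\Delta^\#_{\tau,\chi})}m(\lambda)\,
\varphi\bigl((\lambda-c)^{1/2}\bigr)
={}&\dim(V_\chi)\vol(X)\tr h_\varphi(e)\\
&+\sum_{\{\gamma\}_\Gamma\ne e}\tr\chi(\gamma)
\int_{\Gamma_\gamma\bs G}\tr h_\varphi(g^{-1}\gamma g)\,dg .
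\end{split}
\end{equation}
Only finitely many conjugacy classes contribute.
\end{prop}

\begin{proof}
Since $R_\gamma[g,v]=[\gamma g,v]$, the right hand side of \eqref{pretrace} is
\[
\int_{\Gamma\bs G}\sum_{\gamma\in\Gamma}\tr\chi(\gamma)
\tr h_\varphi(g^{-1}\gamma g)\,dg .
\]
For $gK\in F$ only a fixed finite set of $\gamma$ contributes. The conjugacy
class of $\gamma$ consists of the elements $\sigma^{-1}\gamma\sigma$ with
$\sigma\in\Gamma_\gamma\bs\Gamma$, and $\tr\chi$ is constant on it. Combining
the sum over $\sigma$ with the integral gives \eqref{classes}.
\end{proof}

The integrand in \eqref{classes} is left invariant under the centralizer
$G_\gamma$ of $\gamma$ in $G$. So the integral can be written in the usual form
$\vol(\Gamma_\gamma\bs G_\gamma)\int_{G_\gamma\bs G}
\tr h_\varphi(g^{-1}\gamma g)\,d\dot g$.

\section{The rank one case}\label{rank1}

Let $G$ have split rank one, let $\tau$ be trivial and let $c=|\rho|^2$. Then
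$h=h_\varphi$ is a $K$-bi-invariant function, and the left hand sides of
\eqref{classes} and \eqref{mainformula} agree. We have to evaluate the terms on
the right.

Every $g\in G$ is uniquely of the form $a_tnk$, and $dg=dt\,dn\,dk$ for a
suitable Haar measure $dn$ on $N$. Put $f_r(a_tnk)=e^{(|\rho|+ir)t}$. The
spherical transform of $h$ is $\widetilde h(r)=\int_Gh(g)f_r(g)\,dg$. The
Plancherel measure is the measure in Harish-Chandra's inversion formula
\cite[Chapt.~IV, \S7]{He}, according to which
\begin{equation}\label{planch}
h(e)=\frac12\int_\R\widetilde h(r)\beta(r)\,dr
\end{equation}
for all $K$-bi-invariant $h\in C_c^\infty(G)$.

\begin{lem}\label{abel}
For $h=h_\varphi$ we have $\widetilde h=\varphi$ and
$\int_Nh(a_tn)\,dn=e^{-|\rho|t}\,\widehat\varphi(t)$.
\end{lem}

\begin{proof}
In the horospherical coordinates $(t,n)\mapsto na_tK$, the metric of $S$ has
the form $dt^2+g_t$ and the volume element is $e^{-2|\rho|t}dt\,dn$. So
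$\widetilde\Delta$ acts on functions of $t$ as
$-\partial_t^2+2|\rho|\partial_t$, and $Lf_r=r^2f_r$. Evaluating Lemma
\ref{cover}(iii) at the origin, we get
\[
\varphi(r)=\widetilde h(r)
=\int_\R e^{irt}\Bigl(e^{|\rho|t}\int_Nh(a_tn)\,dn\Bigr)dt .
\]
The second claim follows by Fourier inversion.
\end{proof}

\begin{lem}\label{orbital}
For $\gamma\in\Gamma\setminus\{e\}$ we have
\[
\int_{\Gamma_\gamma\bs G}h(g^{-1}\gamma g)\,dg
=\frac{l(\gamma_0)}{D(\gamma)}\,\widehat\varphi(l(\gamma)).
\]
\end{lem}

\begin{proof}
After conjugating $\Gamma$ we may assume that $\gamma_0=m_0a_{l(\gamma_0)}$
with $m_0\in M$. Then $\gamma=ma_l$ with $m\in M$ and $l=l(\gamma)$. Left
multiplication by $\gamma_0$ adds $l(\gamma_0)$ to the coordinate $t$ of
$a_tnk$. Hence $0\le t<l(\gamma_0)$ defines a fundamental domain for
$\Gamma_\gamma$. Since $a_t$ commutes with $\gamma$, the integral equals
$l(\gamma_0)\int_Nh(n^{-1}\gamma n)\,dn$.

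Put $B=\Ad(\gamma^{-1})|_\nf$. Its eigenvalues have modulus less than one, and
$|\det B|=e^{-2|\rho|l}$. It preserves the decomposition
$\nf=\nf_1\oplus\nf_2$ into eigenspaces of $\ad(H)$, where $\nf_2$ is central,
possibly zero, and contains $[\nf,\nf]$. For $n=\exp(Y+Z)$ with $Y\in\nf_1$ and
$Z\in\nf_2$ we get
\[
n':=\gamma^{-1}n^{-1}\gamma n
=\exp\bigl((\Id-B)Y+(\Id-B)Z-\tfrac12[BY,Y]\bigr).
\]
In these coordinates $dn$ is a Lebesgue measure. So $n\mapsto n'$ is a
diffeomorphism of $N$ with constant Jacobian
$|\det(\Id-B)|=e^{-|\rho|l}D(\gamma)$. Moreover
$h(n^{-1}\gamma n)=h(\gamma n')=h(a_ln')$. By Lemma \ref{abel},
\[
\int_Nh(n^{-1}\gamma n)\,dn
=\frac{e^{|\rho|l}}{D(\gamma)}\int_Nh(a_ln')\,dn'
=\frac{\widehat\varphi(l)}{D(\gamma)}.\qedhere
\]
\end{proof}

Inserting \eqref{planch} with $\widetilde h=\varphi$ and Lemma \ref{orbital}
into \eqref{classes}, we obtain \eqref{mainformula}. This proves Theorem
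\ref{main}.

\end{document}
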